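\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Micro-semitransitive norms and the rotation problem]{On Uniformly Micro-semitransitive Norms and the Rotation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Banach spaces in which nearby unit vectors are mapped to each other by contractions close to the identity. They are exactly the spaces whose squared norm has a second derivative which is uniformly continuous and uniformly positive on the unit sphere. In particular, all of them are isomorphic to Hilbert spaces, and there are non-Euclidean examples in every dimension greater than one. Both implications rest on the technique of flattening the unit ball towards a line, due to Dantas and Medina. We then turn to Mazur's rotation problem. If such a norm is almost transitive, we show that its extreme curvatures are reciprocal and determine its distance to a Hilbert space exactly. As a consequence, an almost transitive equivalent norm on a Hilbert space whose fourth power is a polynomial must be Euclidean.
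\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mazur's rotation problem asks whether a separable Banach space whose isometries act transitively on the unit sphere is a Hilbert space. It splits into an isomorphic and an isometric part, the latter being the question whether a transitive equivalent norm on a Hilbert space is Euclidean; see the survey \cite{CFR}. A version of transitivity in which isometries are replaced by contractions close to the identity, called uniform micro-semitransitivity, was introduced in \cite{CDKKLM} and studied further in \cite{BR, C, CC}. It is tied to norm attainment, since it implies the pointwise Bishop--Phelps--Bollob\'as property of \cite{DKKLM} for every range space. It is also tied to the rotation problem itself, since every finite-dimensional $1$-complemented subspace of a separable transitive space enjoys it \cite[Theorem 3.2]{C}.

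The basic problem is to decide which spaces have this property. It is shown in \cite{CDKKLM} that they are uniformly convex and uniformly smooth, and that their modulus of convexity has power type $2$ \emph{provided} they are isomorphic to a Hilbert space. Whether this proviso is automatic is not decided there. For some time the Euclidean norms were the only known examples, until F.~and J.~Cabello S\'anchez proved that every $C^2$ norm on the plane with strictly positive curvature is another one \cite[Theorem 4.2]{CC}. In this paper we solve the problem for all real and complex Banach spaces, and we apply the solution to the isometric part of the rotation problem.

\subsection{Preliminaries and notation}
Banach spaces may be real or complex, and have real dimension at least two. Derivatives, functionals and quadratic forms always refer to the underlying real space. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\delta_X$ for its modulus of convexity. A \emph{contraction} is a linear operator of norm at most one. The space $X$ is \emph{almost transitive} if the orbits of its group of surjective linear isometries are dense in $S_X$.

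\begin{definition}[\cite{CDKKLM}]
A Banach space $X$ is \emph{uniformly micro-semitransitive} (UMST, for short) if for every $\ep>0$ there is $\beta(\ep)>0$ such that, whenever $x,y\in S_X$ and $\|x-y\|<\beta(\ep)$, there is a contraction $T$ on $X$ with $Tx=y$ and $\|T-I\|<\ep$.
\end{definition}

If a complex space is UMST, then so is the underlying real space. We will use the following two known results.

\begin{fact}[\cite{CDKKLM}]\label{fact:known}
If $X$ is UMST, then $X$ is uniformly convex and uniformly smooth, and $X^*$ is UMST.
\end{fact}

\begin{fact}[Stegall \cite{S}]\label{fact:Stegall}
Let $\Phi$ be a bounded continuous real function on a closed ball of a reflexive space $X$. For every $\ep>0$ there is $\ell\in X^*$ with $\|\ell\|<\ep$ such that $\Phi+\ell$ attains its maximum on that ball.
\end{fact}

Put $f(x)=\frac12\|x\|^2$. If $X$ is smooth, we denote by $x^*$ the derivative of $f$ at $x$, so that $x^*(x)=\|x\|^2$ and $\|x^*\|=\|x\|$, and we set
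\[
\Delta_x(v):=f(x+v)-f(x)-x^*(v).
\]
This is a convex function of $v$ which vanishes at $0$. When it exists, the second derivative of $f$ at $x\neq0$ is denoted by $g_x$, and we write $g_x(v)$ for $g_x(v,v)$. By homogeneity, $g_{tx}=g_x$ for $t\neq 0$ and $g_x(x,\cdot)=x^*$.

\begin{definition}
The norm of $X$ has \emph{uniformly continuous positive curvature} if $f$ is of class $C^2$ on $X\setminus\{0\}$, the map $x\mapsto g_x$ is uniformly continuous on $S_X$ for the norm of bilinear forms, and the constants
\[
a:=\inf_{x,v\in S_X}g_x(v)\qquad\text{and}\qquad b:=\sup_{x,v\in S_X}g_x(v)
\]
satisfy $a>0$ and $b<\infty$.
\end{definition}

For such a norm, $a\leq1\leq b$, the map $x\mapsto x^*$ is $b$-Lipschitz, and Taylor's formula gives, for all $x,v\in X$,
\begin{equation}\label{eq:taylor}
\Delta_x(v)=\int_0^1(1-t)\,g_{x+tv}(v)\,dt,\qquad a\|v\|^2\leq2\Delta_x(v)\leq b\|v\|^2.
\end{equation}

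Finally, $K(X)$ is the infimum of the numbers $K$ for which there is a quadratic form $q$ with $q\leq\|\cdot\|^2\leq Kq$. It is the square of the Banach--Mazur distance from the real space $X$ to a Hilbert space.

\subsection{Our results}
The main theorem of the paper states that a Banach space is UMST if and only if its norm has uniformly continuous positive curvature (Theorem \ref{thm:main}). Hence every UMST space is isomorphic to a Hilbert space (Corollary \ref{cor:hilbert}), while every Hilbert space of dimension at least two has non-Euclidean UMST renormings (Proposition \ref{prop:example}).

The tool comes from a different subject. To prove a Bollob\'as theorem for weighted norms of holomorphic functions, Dantas and Medina \cite{DM} compose a polynomial repeatedly with operators that map the unit ball onto a body flattened towards a given line. In Section \ref{sec:flat} we run their iteration for linear operators, and we show that it yields a sharp curvature estimate. In Section \ref{sec:main} we prove the main theorem. The same flattening operators provide the contractions needed for the converse implication.

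In Section \ref{sec:rotation} we assume in addition that the norm is almost transitive, and we prove the identity $K(X)=b=1/a$ (Theorem \ref{thm:AT}). This solves the isometric part of the rotation problem for quartic norms and their duals (Corollary \ref{cor:quartic}). In contrast with results such as those of \cite{Mi, T}, nothing is assumed about the isometries beyond almost transitivity. We do not solve the rotation problem in general.

\section{Relations between contractions and curvature}\label{sec:flat}

All spaces in this section are real. Following \cite{DM}, for $x\in S_X$ and $0<\rho\leq1/2$ we consider the operator
\begin{equation}\label{eq:T}
T_{\rho,x}:=(1-\rho)I+\rho P_x,
\end{equation}
where $P_xv=x^*(v)x$. It is a contraction which fixes $x$, and $\|T_{\rho,x}-I\|\leq2\rho$.

\subsection{Attaining the norm by composition}
The next two results are the linear case of the argument in \cite{DM}.

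\begin{lemma}\label{lem:flat}
Let $X$ be smooth and uniformly convex. If $x,v\in S_X$ and $\|T_{\rho,x}v\|>1-\delta_X(\rho^2)$, then $\|v-x\|\leq\rho$ or $\|v+x\|\leq\rho$.
\end{lemma}

\begin{proof}
The vector $T_{\rho,x}v$ is the midpoint of $v$ and $(1-2\rho)v+2\rho P_xv$. Both lie in $B_X$, and their distance is $2\rho\|v-P_xv\|$. Hence $\|v-P_xv\|<\rho/2$. It follows that $|x^*(v)|>1-\rho/2$, so $P_xv$ is within $\rho/2$ of $x$ or of $-x$.
\end{proof}

\begin{proposition}\label{prop:compose}
Let $X$ be smooth and uniformly convex. For every $\ep\in(0,1)$ there is $\eta>0$ with the following property. If $S$ is a non-zero operator from $X$ into a Banach space and $x\in S_X$ satisfies $\|Sx\|\geq(1-\eta)\|S\|$, then there are a contraction $R$ on $X$ and $y\in S_X$ such that
\[
\|SRy\|=\|SR\|,\qquad\|R-I\|\leq\ep\qquad\text{and}\qquad\|y-x\|\leq\ep.
\]
\end{proposition}

\begin{proof}
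Put $\rho_n=2^{-n-1}\ep$, $\mu_n=\delta_X(\rho_n^2)$ and $\eta=\mu_1/2$. Start with $S_1=S$ and $x_1=x$. Suppose that $S_n\neq0$ and $x_n\in S_X$ satisfy
\begin{equation}\label{eq:almost}
\|S_nx_n\|\geq(1-\mu_n/2)\|S_n\|.
\end{equation}
Let $T_n=T_{\rho_n,x_n}$ and $S_{n+1}=S_nT_n$, and choose $x_{n+1}\in S_X$ satisfying \eqref{eq:almost} with $n+1$ in place of $n$. Since $T_nx_n=x_n$, we have $\|S_{n+1}\|\geq\|S_nx_n\|>0$. As $\mu_{n+1}\leq\mu_n$, we obtain
\[
\|S_n\|\,\|T_nx_{n+1}\|\geq\|S_{n+1}x_{n+1}\|\geq(1-\mu_n/2)^2\|S_n\|>(1-\mu_n)\|S_n\|.
\]
By Lemma \ref{lem:flat}, after a change of sign, $\|x_{n+1}-x_n\|\leq\rho_n$.

Therefore $(x_n)$ converges to some $y\in S_X$ with $\|y-x\|\leq\ep$. The products $T_1\cdots T_n$ converge in norm to a contraction $R$ with $\|R-I\|\leq\sum_n2\rho_n=\ep$. Since $S_n\to SR$, letting $n\to\infty$ in \eqref{eq:almost} gives $\|SRy\|=\|SR\|$.
\end{proof}

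\subsection{A curvature estimate}
That $S$ can be approximated by an operator attaining its norm near $x$ is a theorem of Kim and Lee \cite{KL}. The advantage of Proposition \ref{prop:compose} is the form of the approximant. We will apply it to an operator with one very small coordinate. An additive error of size $\ep$ could erase that coordinate, but composition with $R$ only distorts it in proportion to its size. The idea of moving the point of attainment by a further contraction is taken from \cite{CDKKLM}.

\begin{proposition}\label{prop:power2}
If $X$ is UMST, then there are $\kappa,\Lambda>0$ such that, for all $x,y,v\in X$,
\[
\Delta_x(v)\geq\kappa\|v\|^2\qquad\text{and}\qquad\|x^*-y^*\|\leq\Lambda\|x-y\|.
\]
\end{proposition}

\begin{proof}
By Fact \ref{fact:known}, Proposition \ref{prop:compose} applies to $X$. Let $\eta$ correspond to some $\ep<\min\{1/4,\beta(1/4)\}$, and fix $c\in(0,1)$ with $(1+c^2)^{-1/2}\geq1-\eta$.

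Let $x\in S_X$ and $h\in S_X\cap\ker x^*$. Define an operator $S$ from $X$ into the Euclidean plane by
\[
Sv=\big(x^*(v),\,c\,h^*(v)\big).
\]
Then $\|S\|\leq\sqrt{1+c^2}$ and $\|Sx\|\geq1$, so Proposition \ref{prop:compose} provides $R$ and $y$. Take a contraction $W$ with $Wx=y$ and $\|W-I\|<1/4$, and put $L=SRW$. We have $\|Lx\|=\|SR\|\geq\|L\|$, so
\[
m:=\|L\|=\|Lx\|\leq\sqrt2.
\]
Moreover, $\|RW-I\|\leq1/2$, whence $\|Lh\|\geq c\,|h^*(RWh)|\geq c/2$. In particular, $m>0$.

The function $t\mapsto m^2\|x+th\|^2-\|L(x+th)\|^2$ is non-negative and vanishes at $0$, so its derivative at $0$ vanishes too. As $x^*(h)=0$, this says that $Lx$ and $Lh$ are orthogonal. Consequently,
\[
\|x+th\|^2\geq1+\frac{\|Lh\|^2}{m^2}\,t^2\geq1+\frac{c^2}{8}\,t^2\qquad(t\in\R).
\]
By homogeneity, $\|sx+k\|^2\geq s^2+\frac{c^2}8\|k\|^2$ for all $s\in\R$ and $k\in\ker x^*$. Writing an arbitrary vector as $v=sx+k$, we get
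\[
2\Delta_x(v)=\|(1+s)x+k\|^2-1-2s\geq s^2+\frac{c^2}{8}\|k\|^2\geq\frac{c^2}{16}\|v\|^2.
\]
By homogeneity again, the first inequality holds for every $x\in X$ with $\kappa=c^2/32$.

The space $X^*$ is also UMST, so it satisfies the same inequality with some $\kappa'>0$. Apply it at $x^*$ with increment $y^*-x^*$, and at $y^*$ with increment $x^*-y^*$. Adding the results gives $(x^*-y^*)(x-y)\geq2\kappa'\|x^*-y^*\|^2$. Thus $\Lambda=1/(2\kappa')$ works.
\end{proof}

\section{Description of the uniformly micro-semitransitive spaces}\label{sec:main}

The geometric reason behind the description is the following. A contraction which maps $x$ to $y$ places a linear image of the unit ball inside the ball, touching the sphere at $y$. So it bounds the curvature at $y$ by the curvature at $x$. If the contraction is close to the identity, and the roles of $x$ and $y$ can be exchanged, the two curvatures must be almost equal. Conversely, if they are almost equal, a slight flattening of the ball towards the line of $x$ leaves enough room to tilt it until $x$ reaches $y$.

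\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a real or complex Banach space. The following statements are equivalent.
\begin{itemize}
\item[(1)] $X$ is uniformly micro-semitransitive.
\item[(2)] The norm of $X$ has uniformly continuous positive curvature.
\end{itemize}
\end{theorem}

Under (2), each $g_x$ is an equivalent inner product on the real space $X$. In the complex case, $g_x(v)+g_x(iv)$ is the square of an equivalent complex Hilbert norm. So we have the following consequence.

\begin{corollary}\label{cor:hilbert}
Every UMST space is isomorphic to a Hilbert space.
\end{corollary}

We divide the proof of Theorem \ref{thm:main} into three lemmas. All of them concern the modulus
\[
\omega(d):=\sup\left\{\frac{|\Delta_x(v)-\Delta_y(v)|}{\|v\|^2}\;:\;x,y\in S_X,\ \|x-y\|\leq d,\ v\neq0\right\}.
\]
Observe that the derivative of $\Delta_y$ at $v$ is $(y+v)^*-y^*$. Hence, if $x\mapsto x^*$ is $\Lambda$-Lipschitz, then
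\begin{equation}\label{eq:lip}
|\Delta_y(v)-\Delta_y(v')|\leq\Lambda\max\{\|v\|,\|v'\|\}\,\|v-v'\|.
\end{equation}

\begin{lemma}\label{lem:omega1}
If $X$ is UMST, then $\omega(d)\to0$ as $d\to0$.
\end{lemma}

\begin{proof}
Let $x,y\in S_X$ with $\|x-y\|<\beta(\ep)$, and let $T$ be a contraction with $Tx=y$ and $\|T-I\|<\ep$. The functional $y^*\circ T$ has norm at most one and takes the value $1$ at $x$. By smoothness, $y^*\circ T=x^*$. Therefore
\[
\Delta_y(Tv)=f\big(T(x+v)\big)-f(x)-x^*(v)\leq\Delta_x(v).
\]
By Proposition \ref{prop:power2} and \eqref{eq:lip}, $\Delta_y(v)\leq\Delta_x(v)+\Lambda\ep\|v\|^2$. Exchanging $x$ and $y$, we conclude that $\omega(d)\leq\Lambda\ep$ for $d<\beta(\ep)$.
\end{proof}

\begin{lemma}\label{lem:C2}
Suppose that $X$ is smooth, that $x\mapsto x^*$ is $\Lambda$-Lipschitz, and that $\omega(d)\to0$ as $d\to0$. Then $f$ is of class $C^2$ on $X\setminus\{0\}$, and $x\mapsto g_x$ is bounded and uniformly continuous on $S_X$.
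\end{lemma}

\begin{proof}
Let $M$ be a finite-dimensional real subspace of $X$. By Rademacher's theorem, $f|_M$ is twice differentiable almost everywhere. By homogeneity, it is twice differentiable at every point $y$ of a dense subset of $S_M$. At such a point, $2t^{-2}\Delta_y(tv)$ converges as $t\to0$ to a quadratic form in $v\in M$.

Now let $x\in S_M$ be arbitrary. For all $t\neq0$ and $y\in S_M$ we have
\begin{equation}\label{eq:quotients}
\big|2t^{-2}\Delta_x(tv)-2t^{-2}\Delta_y(tv)\big|\leq2\,\omega(\|x-y\|)\|v\|^2.
\end{equation}
Letting $y\to x$ inside the dense subset, we see that
\[
g_x(v):=\lim_{t\to0}2t^{-2}\Delta_x(tv)
\]
exists, and that it is a pointwise limit of quadratic forms on $M$. Since $M$ is arbitrary, $g_x$ is a quadratic form on $X$ for every $x\in S_X$. It satisfies $0\leq g_x(v)\leq\Lambda\|v\|^2$, and the inequality \eqref{eq:quotients} gives
\[
|g_x(v)-g_y(v)|\leq2\,\omega(\|x-y\|)\|v\|^2\qquad(x,y\in S_X).
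\]
By polarization, $x\mapsto g_x$ is bounded and uniformly continuous on $S_X$. We extend it to $X\setminus\{0\}$ by $g_{tx}=g_x$.

It remains to check that $g$ is the second derivative of $f$. On each $M\setminus\{0\}$, the gradient of $f|_M$ is Lipschitz, and its derivative agrees almost everywhere with the continuous function $g$. Hence this gradient is of class $C^1$, with derivative $g$. Thus, for $w\in X$ and every segment $[x,x+v]$ avoiding $0$,
\[
(x+v)^*(w)-x^*(w)=\int_0^1g_{x+tv}(v,w)\,dt.
\]
As $g$ is norm continuous, $x\mapsto x^*$ is Fr\'echet differentiable on $X\setminus\{0\}$ with derivative $g$.
\end{proof}

\begin{lemma}\label{lem:omega2}
If the norm of $X$ has uniformly continuous positive curvature, then $\omega(d)\to0$ as $d\to0$.
\end{lemma}

\begin{proof}
Let $x,y\in S_X$ with $\|x-y\|\leq d$. For $\|v\|\leq1/2$, we use the integral formula in \eqref{eq:taylor} and the fact that $g$ is uniformly continuous on $\{z:\|z\|\geq1/2\}$. For $\|v\|\geq1/2$, we have
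\begin{align*}
|\Delta_x(v)-\Delta_y(v)|&\leq|f(x+v)-f(y+v)|+\|x^*-y^*\|\,\|v\|\\
&\leq d(1+\|v\|)+bd\|v\|\leq(6+2b)\,d\,\|v\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). By Proposition \ref{prop:power2} and Lemmas \ref{lem:omega1} and \ref{lem:C2}, applied to the underlying real space, $f$ is $C^2$ away from the origin and $g$ is bounded and uniformly continuous on $S_X$. Proposition \ref{prop:power2} also gives $a\geq2\kappa>0$. This is (2).

Assume (2). For $x\in S_X$, let $\hat x$ be the functional, linear over the scalar field, whose real part is $x^*$. Then $\|\hat x\|=\hat x(x)=1$ and $\|\hat x-\hat y\|\leq b\|x-y\|$. Given $\ep\in(0,1)$, put $\rho=\ep/4$ and use Lemma \ref{lem:omega2} to choose $d>0$ such that
\begin{equation}\label{eq:choice}
\omega(d)+b^2d(1+bd)\leq\frac{\rho a}2\qquad\text{and}\qquad(1+2b)d<\frac\ep2.
\end{equation}

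Let $x,y\in S_X$ with $\|x-y\|\leq d$. For $h\in\ker\hat x$, put $h'=h-\hat y(h)y$. Then $h'\in\ker\hat y$ and $\|h'-h\|\leq bd\|h\|$. Define a linear operator by
\[
T(\lambda x+h):=\lambda y+(1-\rho)h'\qquad(\lambda\text{ a scalar},\ h\in\ker\hat x).
\]
In other words, $T$ is the flattening \eqref{eq:T}, formed with the projection $\hat x(\cdot)x$, followed by the tilt $\lambda x+h\mapsto\lambda y+h'$. Clearly $Tx=y$. If $v=\lambda x+h$, then $|\lambda|\leq\|v\|$ and $\|h\|\leq2\|v\|$, so
\[
\|T-I\|\leq d+2(\rho+bd)<\ep.
\]

Let us see that $T$ is a contraction. By \eqref{eq:lip}, \eqref{eq:choice} and \eqref{eq:taylor},
\begin{align*}
\Delta_y(h')&\leq\Delta_y(h)+b^2d(1+bd)\|h\|^2\\
&\leq\Delta_x(h)+\frac{\rho a}2\|h\|^2\leq(1+\rho)\Delta_x(h).
\end{align*}
Since $\Delta_y$ is convex and vanishes at $0$, it follows that
\[
\Delta_y\big((1-\rho)h'\big)\leq(1-\rho)(1+\rho)\Delta_x(h)\leq\Delta_x(h).
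\]
As $x^*(h)=y^*(h')=0$, this means that $\|T(x+h)\|\leq\|x+h\|$ for every $h\in\ker\hat x$. By homogeneity, $\|Tv\|\leq\|v\|$ whenever $\hat x(v)\neq0$, and by continuity the same holds for all $v$.
\end{proof}

\subsection{Examples}
In finite dimension, Theorem \ref{thm:main} says that the UMST norms are precisely the $C^2$ norms whose unit sphere has strictly positive curvature. This extends \cite[Theorem 4.2]{CC} to all dimensions and proves its converse. Together with \cite[Theorem 3.2]{C}, it gives the following restriction on a possible counterexample to the rotation problem.

\begin{corollary}
If $X$ is separable and transitive, then every finite-dimensional $1$-complemented subspace of $X$ has a $C^2$ norm with strictly positive curvature.
\end{corollary}

Next we show that Corollary \ref{cor:hilbert} cannot be made isometric in any dimension greater than one.

\begin{proposition}\label{prop:example}
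Let $(H,|\cdot|)$ be a real or complex Hilbert space of dimension at least two, and let $e\in H$ be a unit vector. For every $\gamma>0$, the norm
\[
\|x\|=\big(|x|^4+\gamma|\langle x,e\rangle|^4\big)^{1/4}
\]
is UMST and is not Euclidean.
\end{proposition}

\begin{proof}
The function $P=\|\cdot\|^4$ is a real polynomial, so $f=\frac12\sqrt P$ is smooth away from $0$, and $g$ is bounded and uniformly continuous on the sphere. Let $\|x\|=1$ and $h\in\ker x^*$. Since $P=4f^2$ and $|\langle\cdot,e\rangle|^4$ is convex,
\[
4g_x(h)=D^2P(x)(h,h)\geq4|x|^2|h|^2.
\]
As $g_x(sx+h)=s^2+g_x(h)$, we get $a>0$, and Theorem \ref{thm:main} applies. Finally, on the real plane spanned by $e$ and a unit vector orthogonal to $e$, we have $P=(s^2+t^2)^2+\gamma s^4$. This is not the square of a quadratic form.
\end{proof}

\section{Almost transitive norms}\label{sec:rotation}

The norms of Proposition \ref{prop:example} show that the curvature of a UMST norm may vary from point to point. Under almost transitivity its extreme values are the same at every point, and this turns out to be a strong constraint. Complex spaces are regarded as real throughout this section, and we write $N=\|\cdot\|^2$.

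\subsection{The distance to a Hilbert space}

\begin{theorem}\label{thm:AT}
If $X$ is almost transitive and UMST, then
\[
K(X)=b=\frac1a.
\]
\end{theorem}

For comparison, the bound valid for all UMST spaces is $K(X)\leq b/a$, which is obtained from a single form $g_x$. Theorem \ref{thm:AT} replaces it by its square root and turns it into an equality.

One half of the proof is a contact point argument which goes back to Finet \cite{F}. We include it in order to keep track of the constants.

\begin{lemma}\label{lem:contact}
Let $X$ be almost transitive with $K(X)<\infty$. Then, for all $x,v\in X$,
\[
\frac{N(v)}{K(X)}\leq\frac{N(x+v)+N(x-v)}2-N(x)\leq K(X)N(v).
\]
\end{lemma}

\begin{proof}
We may assume that $x\in S_X$. Let $K>K(X)$, and take a quadratic form $q$ with $N/K\leq q\leq N$. Multiplying $q$ by a constant, we may suppose that $\sup_{S_X}q=1$. Given $\ep>0$, almost transitivity allows us to compose $q$ with an isometry so that $q(x)>1-\ep$. Then
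\[
\frac{N(x+v)+N(x-v)}2\geq q(x)+q(v)\geq1-\ep+\frac{N(v)}K.
\]
This yields the first inequality. The second is obtained in the same way from a form $p$ with $N\leq p\leq KN$ and $\inf_{S_X}p=1$.
\end{proof}

The other half is a maximum principle. Applying it to second differences is a standard device for convex fully nonlinear elliptic equations (see \cite{CaCa}). Here the role of the equation is played by \eqref{eq:pde} below.

\begin{lemma}\label{lem:max}
Let $X$ be almost transitive and UMST. For all $w_1,\dots,w_n\in X$,
\[
\inf_{y\in S_X}\sum_{i=1}^ng_y(w_i)\leq\sum_{i=1}^nN(w_i)\leq\sup_{y\in S_X}\sum_{i=1}^ng_y(w_i).
\]
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:main} throughout. The infimum and the supremum of $g_y$ over $S_X$ are continuous functions of $y$ which are invariant under isometries. Hence
\begin{equation}\label{eq:pde}
\inf_{h\in S_X}g_y(h)=a\qquad\text{and}\qquad\sup_{h\in S_X}g_y(h)=b\qquad\text{for every }y\neq0.
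\end{equation}
Consider the function
\begin{align*}
u(y)&:=\sum_{i=1}^n\left(\frac{N(y+w_i)+N(y-w_i)}2-N(y)\right)\\
&\phantom{:}=\sum_{i=1}^n\int_{-1}^1(1-|t|)\,g_{y+tw_i}(w_i)\,dt.
\end{align*}
It is bounded, even and of class $C^1$, so its derivative at $0$ vanishes. Also, $u(0)=\sum_iN(w_i)$. Since $g$ is uniformly continuous on $S_X$ and constant on rays,
\begin{equation}\label{eq:infinity}
u(y)-\sum_{i=1}^ng_y(w_i)\longrightarrow0\qquad\text{as }\|y\|\to\infty.
\end{equation}

Let us prove the second inequality of the statement. It is trivial if $a=1$, so assume that $a<1$ and that it fails. By \eqref{eq:infinity}, there are $r,\gamma>0$ such that $u\leq u(0)-\gamma$ on $rS_X$. Put $\ep=\gamma/(3r)$. By Fact \ref{fact:Stegall}, there is $\ell\in X^*$ with $\|\ell\|<\ep$ such that
\[
\Phi:=u+\ep\|\cdot\|+\ell
\]
attains its maximum over $rB_X$ at some point $y$. We have $\Phi<\Phi(0)$ on $rS_X$, while $\Phi(z)>\Phi(0)$ for all small $z\neq0$. Therefore $0<\|y\|<r$.

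Fix $h\in S_X$, put $\tau=y^*(h)/\|y\|$, and write
\[
D_sF(z)=s^{-2}\big(F(z+sh)+F(z-sh)-2F(z)\big).
\]
By \eqref{eq:taylor}, $2a\leq D_sN(z)\leq2b$ for all $z$. Moreover, as $s\to0$,
\[
D_sN(y)\longrightarrow2g_y(h)\qquad\text{and}\qquad D_s\|\cdot\|(y)\longrightarrow\frac{g_y(h)-\tau^2}{\|y\|}.
\]
Since $D_s\Phi(y)\leq0$ for small $s$, we obtain
\begin{equation}\label{eq:second}
0\geq2n\big(a-g_y(h)\big)+\ep\,\frac{g_y(h)-\tau^2}{\|y\|}.
\end{equation}
On the other hand,
\[
g_y(h)-\tau^2=g_y\Big(h-\tau\frac y{\|y\|}\Big)\geq a(1-|\tau|)^2,
\]
and in particular $|\tau|\leq g_y(h)^{1/2}$. By \eqref{eq:pde}, we can let $g_y(h)\to a$ in \eqref{eq:second}. This gives $0\geq\ep a(1-\sqrt a)^2/\|y\|$, which is absurd.

The first inequality is trivial if $b=1$. If $b>1$ and it fails, the same argument shows that a function of the form $u-\ep\|\cdot\|+\ell$ has a local minimum at some $y\neq0$. Instead of \eqref{eq:second}, we get
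\[
0\leq2n\big(b-g_y(h)\big)-\ep\,\frac{g_y(h)-\tau^2}{\|y\|}.
\]
Since $\tau^2\leq1$, letting $g_y(h)\to b$ gives $0\leq-\ep(b-1)/\|y\|$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AT}]
By Corollary \ref{cor:hilbert}, $K(X)<\infty$. Replacing $v$ by $tv$ in Lemma \ref{lem:contact}, dividing by $t^2$ and letting $t\to0$, we get $1/a\leq K(X)$ and $b\leq K(X)$.

Let $\mathcal C$ be the closed convex hull of $\{g_y:y\in S_X\}$ for the topology of pointwise convergence. It is a compact set of quadratic forms $Q$ satisfying $aN\leq Q\leq bN$. We claim that some $Q\in\mathcal C$ satisfies $Q\geq N$. By compactness, it is enough to achieve this at finitely many vectors $w_1,\dots,w_n$. If this were impossible, the compact convex set
\[
\big\{\big(Q(w_i)-N(w_i)\big)_{i=1}^n\;:\;Q\in\mathcal C\big\}
\]
would miss the closed positive orthant of $\R^n$. By separation, there would be $\lambda_1,\dots,\lambda_n\geq0$ such that
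\[
\sup_{Q\in\mathcal C}\sum_{i=1}^n\lambda_iQ(w_i)<\sum_{i=1}^n\lambda_iN(w_i).
\]
This contradicts Lemma \ref{lem:max} for the vectors $\sqrt{\lambda_i}\,w_i$, and the claim follows.

Thus $N\leq Q\leq bN$, so $K(X)\leq b$. In the same way, the other inequality of Lemma \ref{lem:max} provides $Q'\in\mathcal C$ with $aN\leq Q'\leq N$, so $K(X)\leq1/a$.
\end{proof}

\subsection{Quartic norms}
We call a norm \emph{quartic} if its fourth power is a continuous $4$-homogeneous real polynomial. The norms of Proposition \ref{prop:example} are quartic, and so are the norms of all subspaces of commutative or non-commutative $L_4$-spaces. For quartic norms, the extreme curvatures are related in a way which is incompatible with $ab=1$, except in the Euclidean case.

\begin{lemma}\label{lem:quartic}
If a quartic norm has uniformly continuous positive curvature, then $b\leq(3-a)/(1+a)$.
\end{lemma}

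\begin{proof}
Let $Y$ be a real plane in $X$. A positive binary quartic form is a product of two positive definite quadratic forms. Diagonalizing them simultaneously and rescaling, we find coordinates $(s,t)$ on $Y$ and $k\geq1$ such that $N^2=q_1q_2$, where
\[
q_1=ks^2+t^2\qquad\text{and}\qquad q_2=k^{-1}s^2+t^2.
\]
Thus $N^2=s^4+t^4+2\gamma s^2t^2$ with $\gamma=(k+k^{-1})/2$.

For $x\in Y\setminus\{0\}$, put $\lambda(x)=\big(q_1(x)/q_2(x)\big)^{1/2}\in[1,k]$. The quadratic form $p_x=\frac12\big(q_1/\lambda(x)+\lambda(x)q_2\big)$ dominates $N$ on $Y$ and agrees with it at $x$. Hence, for $v\in Y\setminus\{0\}$,
\begin{equation}\label{eq:upper}
\frac{g_x(v)}{N(v)}\leq\frac{p_x(v)}{N(v)}=\frac12\left(\frac{\lambda(v)}{\lambda(x)}+\frac{\lambda(x)}{\lambda(v)}\right)\leq\gamma.
\end{equation}
Now let $e=(1,1)$ and $e'=(1,-1)$. A direct computation gives
\[
N(e+te')^2=(2+2\gamma)(1+t^4)+(12-4\gamma)t^2,
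\]
and therefore
\[
a\leq\frac{g_e(e')}{N(e')}=\frac{3-\gamma}{1+\gamma}.
\]
Equivalently, $\gamma\leq(3-a)/(1+a)$. As $Y$ is arbitrary, the result follows from \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:quartic}
Let $X$ be an almost transitive Banach space isomorphic to a Hilbert space. If the norm of $X$ or the norm of $X^*$ is quartic, then $X$ is isometric to a Hilbert space.
\end{corollary}

\begin{proof}
Suppose first that the norm of $X$ is quartic. Then $f$ is smooth away from $0$, and $g$ is bounded and uniformly continuous on $S_X$. By Lemma \ref{lem:contact}, $a\geq1/K(X)>0$. So $X$ is UMST by Theorem \ref{thm:main}. Now Theorem \ref{thm:AT} and Lemma \ref{lem:quartic} give
\[
\frac1a=b\leq\frac{3-a}{1+a},
\]
that is, $(1-a)^2\leq0$. Hence $a=b=1$ and $g_x=N$ for every $x\neq0$, so the norm satisfies the parallelogram law.

In general, Lemma \ref{lem:contact} shows that $X$ is uniformly smooth. So $x\mapsto x^*$ is a continuous map from $S_X$ onto $S_{X^*}$, and $(Tx)^*=x^*\circ T^{-1}$ for every surjective isometry $T$. Therefore $X^*$ is almost transitive. If its norm is quartic, the first part applies to it.
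\end{proof}

\begin{remark}
The isomorphic hypothesis in Corollary \ref{cor:quartic} cannot be removed, since $L_4[0,1]$ is almost transitive (see \cite{CFR}). We do not know whether every almost transitive UMST norm is Euclidean. By Theorem \ref{thm:AT}, a counterexample would have to satisfy $ab=1$ with $a<1$.
\end{remark}

\end{document}
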